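\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=6.0in,textheight=9in]{geometry}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{assumption}[lemma]{Assumption}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dn}{\partial_{\mathbf n}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Optimal stability for the identification of a heat source from sparse data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the recovery of a source $p(x)q(t)$ in the heat equation from the flux at finitely many boundary points. In the unit disc two points are known to give uniqueness. The known proofs rest on Siegel's theorem on the zeros of Bessel functions and give no control of the error. We prove that if $p$ is supported away from the boundary and has $2\gamma$ derivatives in $L^2$, then a data error $\epsilon$ causes an error $O(|\log\epsilon|^{-\gamma})$ in $p$. No finite number of sensors gives a better exponent. The factor $q$ may be any known nonzero integrable function, or an unknown step function. The main new ingredient is a bound for the number of near coincidences between zeros of Bessel functions of different orders. We also show that in almost every analytic domain in $\R^d$, one sensor observed for all time attains the optimal rate $|\log\epsilon|^{-2\gamma/d}$.
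\end{abstract}

\section{Introduction}

The determination of a heat source from boundary measurements is a classical inverse problem \cite{Cannon,Isakov}. When the flux is known on an open part of the boundary, both uniqueness and logarithmic stability for a spatial source are available, see for example \cite{ChoulliYamamoto}. An experiment, however, has only a few sensors. For such sparse data there is by now a substantial theory of uniqueness, but it does not say how accurate a reconstruction from noisy data can be. That is the question addressed here.

Let $u$ solve
\begin{equation}\label{pde}
\begin{cases}
u_t-\Delta u=p(x)q(t), &(x,t)\in\Omega\times(0,T),\\
u(x,t)=0, &(x,t)\in\partial\Omega\times(0,T),\\
u(x,0)=0, &x\in\Omega.
\end{cases}
\end{equation}
Unless stated otherwise, $\Omega$ is the unit disc and $T<\infty$. The data are the fluxes
\[
g_\ell(t)=\dn u(z_\ell,t),\qquad z_\ell=(\cos\theta_\ell,\sin\theta_\ell),\quad \ell=1,\dots,L.
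\]

Hettlich and Rundell \cite{HR} studied this problem with $L=2$, $q=1$ and $p=\chi_D$. Rundell and Zhang \cite{RZ} proved that two points with $\theta_1-\theta_2\notin\pi\mathbb Q$ determine both $p$ and a step function $q$, up to a constant factor. Uniqueness has since been extended to measures compactly supported in $\Omega$, for a known $q$ that is constant near $t=T$; see \cite{DCK} and the work on point sources cited there. It also holds for sources that are piecewise constant in time \cite{Bianchi}. The latter paper compares finite-dimensional stability constants as sensors are added.

To our knowledge no stability estimate is known for a distributed source and finitely many fixed sensors in dimension $d\ge2$. For the initial value problem with $d=1$ see \cite{DZ,Choulli}. The closest result in higher dimensions is due to Li, Li and Zhou \cite{LLZ}. They obtain the rate $|\log\epsilon|^{-\gamma}$ for $p\in\mathcal D((-\Delta)^\gamma)$ in a general domain, with a known Lipschitz $q$, $q(0)\ne0$. Their data are taken on a boundary set whose Hausdorff dimension exceeds at least $d-2$, which excludes finite sets.

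There are two obstacles. First, the eigenvalues satisfy $\sum 1/\lambda_n=\infty$. The exponentials $e^{-\lambda_nt}$ therefore have no biorthogonal family, and the moment method of \cite{FR} does not apply as it stands. Second, a point sensor can tell two modes apart only by their decay rates. The uniqueness proofs use Siegel's theorem \cite{Siegel} that Bessel functions of different nonnegative integer orders have no common positive zero. That statement does not say how close two such zeros can be.

Our main result is that, for sources at a distance from the boundary, two points already give the rate of \cite{LLZ}. We write $\|\cdot\|$ for the norm of $L^2(\Omega)$ and $B_\rho=\{|x|\le\rho\}$. The norm $\|\cdot\|_\gamma$ is defined in Section 2.2; it is slightly weaker than that of $\mathcal D((-\Delta)^\gamma)$. We require that, for some $C_0$,
\begin{equation}\label{angle}
|\sin m(\theta_1-\theta_2)|\ge e^{-C_0m},\qquad m=1,2,\dots
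\end{equation}
This holds whenever $(\theta_1-\theta_2)/\pi$ is irrational and not a Liouville number, and so for almost every pair of points.

\begin{theorem}\label{main}
Let $0<\rho<1$, $\gamma>0$, and let $q$ be any nonzero element of $L^1(0,T)$.
\begin{itemize}
\item[(a)] Under condition \eqref{angle} there is a constant $C$ with the following property. If $\supp p\subset B_\rho$, $\|p\|_\gamma\le M$ and $\|g_\ell\|_{L^2(0,T)}\le\epsilon$ for $\ell=1,2$, then
\begin{equation}\label{estimate}
\|p\|\le CM\big[\log(2+M/\epsilon)\big]^{-\gamma}.
\end{equation}
\item[(b)] For any finite set of sensors there is $c>0$ such that, for every small $\epsilon$, some smooth $p$ supported in $B_\rho$ satisfies $\|p\|_\gamma\le1$, $\max_\ell\|g_\ell\|_{L^2(0,T)}\le\epsilon$ and
\[
\|p\|\ge c\,\big(|\log\epsilon|\,\log|\log\epsilon|\big)^{-\gamma}.
\]
\end{itemize}
\end{theorem}

By linearity, (a) applies to the difference of two sources. For the shape problem of \cite{HR} it gives
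\begin{equation}\label{shape}
|D\triangle\tilde D|\le C|\log\epsilon|^{-1/2}
\end{equation}
for all sets $D,\tilde D\subset B_\rho$ with a given bound on the perimeter. Taking $\epsilon\to0$ in (a) gives uniqueness with no restriction on $q\ne0$. Whether $q$ must be eventually constant was left open in \cite{DCK}.

The second theorem treats the nonlinear problem of \cite{RZ}, in which both factors are unknown. The class of time factors contains the step functions used there.

\begin{theorem}\label{both}
Assume \eqref{angle}, let $T'<T$, and let $(p,q)$ and $(\tilde p,\tilde q)$ satisfy Assumption \ref{class}. If $\|g_\ell-\tilde g_\ell\|_{L^2(0,T)}\le\epsilon\le1/2$ for $\ell=1,2$, then
\[
\|p-\tilde p\|\le C|\log\epsilon|^{-\gamma},\qquad
\|q-\tilde q\|_{L^1(0,T')}\le C|\log\epsilon|^{-1}.
\]
The constant $C$ does not depend on the two pairs.
\end{theorem}

The third theorem concerns other domains. Let $\Omega_0\subset\R^d$, $d\ge2$, be a bounded domain with connected real-analytic boundary, for instance a ball. Scale it so that $\overline{\Omega_0}\subset(-\frac12,\frac12)^d$. For a small $\epsilon_0>0$ put
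\begin{equation}\label{random}
\Omega_\omega=\Psi_\omega(\Omega_0),\qquad \Psi_\omega(x)=x+\epsilon_0\sum_{\alpha\in\mathbb N_0^d}\omega_\alpha x^\alpha,
\end{equation}
where the $\omega_\alpha$ are independent and uniformly distributed in $[-1,1]^d$.

\begin{theorem}\label{general}
Let $\gamma>(d-2)/4$, $q=1$ and $T=\infty$.
\begin{itemize}
\item[(a)] For almost every $\omega$ and almost every $z_1\in\partial\Omega_\omega$ there is a constant $C$ such that, in $\Omega_\omega$, the bounds $\|p\|_\gamma\le M$ and $\sup_t|g_1|\le\epsilon$ imply
\[
\|p\|\le CM\big[\log(2+M/\epsilon)\big]^{-2\gamma/d}.
\]
\item[(b)] For every smooth bounded domain in $\R^d$ and every finite set of sensors there is $c>0$ such that, for every small $\epsilon$, some $p$ satisfies $\|p\|_\gamma\le1$, $\max_\ell\sup_t|g_\ell|\le\epsilon$ and $\|p\|\ge c|\log\epsilon|^{-2\gamma/d}$.
\end{itemize}
\end{theorem}

The disc is the harder case, since no parameter is available to separate its eigenvalues. We do not bound individual gaps. Instead we show that, for each order $m$, only a small proportion of the relevant zeros of $J_m$ are very close to a zero of another order. The data control the amplitudes at the remaining zeros. The support condition makes the amplitudes of each order redundant, and this recovers the missing ones. Siegel's theorem is not used.

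The counting argument adapts the determinant method of Bombieri and Pila \cite{BP,Pila} and Jarn\'ik's argument for convex curves \cite{Jarnik}. The link between the spectrum of the disc and lattice points is classical, see \cite{CdV}. Point counting was recently applied to the zeros of a Bessel function of fixed order in \cite{BKKP}; here the orders must vary and grow with the zeros.

Section 2 collects facts on Bessel functions and on the flux. Section 3 contains the counting result and the proofs of Theorems \ref{main} and \ref{both}. Theorem \ref{general} is proved in Section 4.

\section{Preliminary lemmas and background}

The letters $c,C$ denote positive constants that may change from line to line. They never depend on the unknowns or on the large parameters $K,X,Y$.

\subsection{The eigensystem}

Let $A=-\Delta$ with Dirichlet conditions and let $\{\lambda_n,\varphi_n\}$ be its real orthonormal eigensystem. Put $p_n=\langle p,\varphi_n\rangle$, and let $\Pi_\Lambda$ be the projection onto the modes with $\lambda_n\le\Lambda$.

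On the disc the eigenvalues are $j_{m,k}^2$, where $j_{m,k}$ is the $k$-th positive zero of $J_m$ and $m\ge0$ is an integer. The eigenfunctions are
\begin{equation}\label{eigen}
\Big(\frac{e_m}{\pi}\Big)^{1/2}\frac{J_m(j_{m,k}r)}{J_{m+1}(j_{m,k})}\,\{\cos m\theta,\ \sin m\theta\},\qquad e_0=1,\quad e_m=2\ \ (m\ge1).
\end{equation}
We denote the corresponding coefficients of $p$ by $p^c_{m,k}$ and $p^s_{m,k}$, with $p^s_{0,k}=0$. Recall that $j_{m,1}>\max(m,2)$ and $j_{m,k+1}-j_{m,k}>3$. Hence an interval $[y,y+1]$ contains $j_{m,k}$ for at most $y+2$ pairs $(m,k)$.

The first lemma says that an interior source hardly excites the modes concentrated near the boundary.

\begin{lemma}\label{whisper}
Put $\rho_1=(1+\rho)/2$. There is $\beta\in(0,1)$ such that, if $\supp p\subset B_\rho$ and $m\ge\rho_1j_{m,k}$, then
$|p^c_{m,k}|+|p^s_{m,k}|\le Ce^{-2\beta j_{m,k}}\|p\|$.
\end{lemma}

\begin{proof}
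Write $j=j_{m,k}$. The eigenfunctions \eqref{eigen} are bounded by $Cj^2$, by the embedding $H^2\subset L^\infty$. In particular this holds on the circle $r=m/j<1$. By \cite[10.14.7]{DLMF},
\[
0\le J_m(my)\le J_m(m)\,(ye^{1-y})^m,\qquad 0\le y\le1.
\]
On $B_\rho$ we have $y=jr/m\le\rho/\rho_1<1$. So the eigenfunctions are bounded there by $Cj^2e^{-cm}$, and $m\ge\rho_1j$.
\end{proof}

For the other modes we use the phase function
\[
\Theta(\nu,x)=\frac1\pi\Big(\sqrt{x^2-\nu^2}-\nu\arccos\frac\nu x\Big),\qquad|\nu|<x.
\]
It is homogeneous of degree one, and
\begin{equation}\label{dTheta}
\partial_x\Theta=\frac{\sqrt{x^2-\nu^2}}{\pi x},\qquad\partial_\nu\Theta=-\frac1\pi\arccos\frac\nu x .
\end{equation}

\begin{lemma}\label{phase}
There are real smooth functions $\vartheta_i$ on $(-1,1)$ such that
\[
\Theta_N(\nu,x)=\Theta(\nu,x)+\frac14+\sum_{i=1}^N\vartheta_i(\nu/x)\,x^{-i}
\]
has the following property for every $N$ and $r<1$. If $x>0$, $J_m(x)=0$ and $0\le m\le rx$, then $\dist(\Theta_N(m,x),\Z)\le C_{N,r}\,x^{-N}$.
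\end{lemma}

\begin{proof}
This is Debye's expansion. With $\mu=m/x$ we have $2\pi J_m(x)=\int_{-\pi}^{\pi}e^{ix(\sin t-\mu t)}dt$. The integrand is periodic. Its stationary points $\pm\arccos\mu$ are nondegenerate, uniformly for $|\mu|\le r$. Stationary phase with a parameter \cite[Section 7.7]{Hormander} gives
\[
J_m(x)=\Big(\frac{2}{\pi\sqrt{x^2-m^2}}\Big)^{1/2}\re\Big[e^{i\pi(\Theta(m,x)-1/4)}\Big(1+\sum_{n=1}^Na_n(\mu)x^{-n}+O(x^{-N-1})\Big)\Big]
\]
with smooth $a_n$. At a zero, the argument of the square bracket lies in $\pi/2+\pi\Z$. It remains to expand the argument of the last factor in powers of $1/x$.
\end{proof}

\begin{lemma}\label{small}
Let $x$ and $x'$ be positive zeros of $J_m$ and $J_{m'}$, where $m\ne m'$ and $m,m'\le x^{9/20}$. If $x$ is large, then $|x-x'|\ge c/x$.
\end{lemma}

\begin{proof}
We may assume $|x-x'|\le1$. By \eqref{dTheta},
\[
\Theta_2(m,x)-\Theta_2(m',x)=\frac{m'-m}{2}+\frac1\pi\int_{m'}^m\arcsin\frac\nu x\,d\nu+O\big(|m-m'|x^{-2}\big).
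\]
The modulus of the integral lies between $|m-m'|/(2x)$ and $Cx^{-1/10}$. So the left side is at distance at least $c/x$ from $\frac12\Z$. By Lemma \ref{phase} it is within $C(|x-x'|+x^{-2})$ of an integer.
\end{proof}

\subsection{Assumptions and regularity of the flux}

For $\gamma>0$ define
\[
\|p\|_\gamma=\sup_{\Lambda\ge0}\,(1+\Lambda)^\gamma\,\|p-\Pi_\Lambda p\|.
\]
Then $\|p\|\le\|p\|_\gamma\le C\|A^\gamma p\|$. A dyadic summation gives $\|A^{\gamma'}p\|\le C\|p\|_\gamma$ for $\gamma'<\gamma$.

\begin{remark}
Let $D\subset B_\rho$ have perimeter at most $M$, and let $f$ be $\chi_D$ mollified at a scale $\delta<1-\rho$. Then $\|\chi_D-f\|^2\le CM\delta$ and $\|\nabla f\|^2\le CM/\delta$. The choice $\delta=\Lambda^{-1/2}$ shows that $\|\chi_D\|_{1/4}\le C$. Thus \eqref{shape} follows from \eqref{estimate}.
\end{remark}

The next assumption is used only in Theorem \ref{both}.

\begin{assumption}\label{class}
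Fix $\rho,\gamma\in(0,1)$, $M\ge2$ and $\eta>0$.
\begin{itemize}
\item $\supp p\subset B_\rho$, $\|p\|\ge1/M$ and $\|p\|_\gamma\le M$.
\item $q$, extended by zero outside $(0,T)$, has total variation at most $M$. For some unknown $t_1\in[0,T-\eta]$ we have $q=0$ on $(0,t_1)$ and $q=1$ on $(t_1,t_1+\eta)$.
\end{itemize}
\end{assumption}

The value $1$ fixes the constant factor that can be moved between $p$ and $q$.

For $z\in\partial\Omega$ let $G^p(t)$ be the flux at $z$ produced by $p$ with $q=1$ on $(0,\infty)$. Put $G^p=0$ for $t\le0$, let $h^p=(G^p)'$, and let $P^p=s\,\widehat{G^p}$, where the hat denotes the Laplace transform.

\begin{lemma}\label{flux}
(a) Let $\Omega\subset\R^d$ be smooth and bounded, $\gamma>(d-2)/4$ and $b_n=p_n\dn\varphi_n(z)/\lambda_n$. Then $\sum|b_n|\le C\|p\|_\gamma$ and
\begin{equation}\label{series}
G^p(t)=\sum_nb_n(1-e^{-\lambda_nt})\quad(t>0),\qquad P^p(s)=\sum_n\frac{b_n\lambda_n}{s+\lambda_n}.
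\end{equation}
These series are holomorphic and bounded by $2\sum|b_n|$ in $\re t>0$ and in the sector $\Sigma=\{|\arg s|<5\pi/6\}$ respectively.

(b) On the disc, if $\supp p\subset B_\rho$, then $|h^p(t)|\le Ce^{-c/t}\|p\|$ for $t>0$. The flux of \eqref{pde} at $z$ is $g=q*h^p$.
\end{lemma}

\begin{proof}
(a) For $(d-2)/4<\gamma'<\gamma$, the operator $A^{-1}$ maps $\mathcal D(A^{\gamma'})$ into $H^{2+2\gamma'}\subset C^1(\overline\Omega)$. This justifies \eqref{series} and gives $|\sum b_n|\le C\|A^{\gamma'}p\|$. The signs of the $p_n$ can be changed without changing this norm, so the same bound holds for $\sum|b_n|$. In $\Sigma$ we have $|s+\lambda_n|\ge\lambda_n/2$.

(b) We have $h^p(t)=\dn e^{-tA}p(z)$. The Dirichlet heat kernel of the disc lies between $0$ and that of the half-plane tangent at $z$, and both vanish at $z$. Hence its normal derivative at $z$ is at most $Ct^{-2}e^{-|z-y|^2/4t}$ in modulus, and $|z-y|\ge1-\rho$ for $y\in B_\rho$. The last statement is Duhamel's formula.
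\end{proof}

On the disc we merge the two terms of \eqref{series} that belong to a pair $(m,k)$. Since $J_m'=-J_{m+1}$ at a zero of $J_m$, the resulting amplitude is, as in \cite{HR,RZ},
\begin{equation}\label{amplitude}
b_{m,k}=-\Big(\frac{e_m}{\pi}\Big)^{1/2}j_{m,k}^{-1}\,\big(p^c_{m,k}\cos m\theta_z+p^s_{m,k}\sin m\theta_z\big),
\end{equation}
where $z=(\cos\theta_z,\sin\theta_z)$.

\section{Stability}

\subsection{Close zeros of Bessel functions}

The following result takes the place of Siegel's theorem. In the range considered, the total number of zeros of $J_m$ is comparable to $Y$.

\begin{proposition}\label{count}
For every $r\in(0,1)$ there are $N$ and $C$ such that the following holds for all large $Y$. Let $Y^{2/5}\le m\le rY$. Then at most $CY^{79/80}$ zeros of $J_m$ in $[Y,2Y]$ lie within $Y^{-N}$ of a zero of some $J_{m'}$ with $m'\ne m$ and $0\le m'\le rY$.
\end{proposition}

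\begin{proof}
The integer $N\ge5$ will be fixed in Step 4. Constants may depend on $r$ and $N$, but not on $m$.

Let $x_N(t)$ and $x_*(t)$ be the inverse functions of $\Theta_N(m,\cdot)$ and $\Theta(m,\cdot)+\frac14$ on $x\ge(1+r)Y/2$. Both of these have derivative bounded below there, by \eqref{dTheta}. On the rectangle
\[
\mathcal R=\{(t,\nu):\ Y-1\le x_*(t)\le2Y+1,\ \ 0\le\nu\le rY\}
\]
define
\[
F(t,\nu)=\Theta_N(\nu,x_N(t)),\qquad F_*(t,\nu)=\Theta(\nu,x_*(t))+\tfrac14 .
\]
When all variables and values are divided by $Y$, the functions $\Theta_N$ and $\Theta+\frac14$ differ by $O(Y^{-2})$ in every $C^j$ norm. The same is then true of their inverses. Therefore
\begin{equation}\label{FF}
\partial^\alpha(F-F_*)=O(Y^{-1-|\alpha|})\quad\text{on }\mathcal R .
\end{equation}

For each zero $x$ to be counted, choose one order $m'$ and one zero $x'$ of $J_{m'}$ as in the statement. Let $k$ and $k'$ be the integers nearest to $\Theta_N(m,x)$ and $\Theta_N(m',x')$. By Lemma \ref{phase},
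\begin{equation}\label{lattice}
(k,m')\in\mathcal R,\qquad m'\ne m,\qquad|F(k,m')-k'|\le CY^{-N}.
\end{equation}
Different zeros give different $k$. It suffices to bound the size of the resulting set $\mathcal S$ of triples $(k,m',k')$.

\medskip\noindent
\emph{Step 1. Convex chains.}
Consider $n$ points of $\Z^2$ with increasing abscissae in a square of side $CY$. Suppose that the slopes of the steps between consecutive points are monotone. Then the total length of the steps is $O(Y)$, so $O(Y/V)$ of them are longer than a given $V\ge1$. The other steps have $O(V^2)$ different slopes, and steps of equal slope lie on one line. If each of these slopes occurs at most $n_0$ times, then
\begin{equation}\label{jarnik}
n\le C\,(Y/V+V^2n_0).
\end{equation}
For strictly monotone slopes, $V=Y^{1/3}$ gives $n\le CY^{2/3}$. From now on $V=Y^{1/40}$.

\medskip\noindent
\emph{Step 2. Lines.}
We claim that a line $\nu=\nu_0+\sigma t$, with $\sigma=0$ or $1/V\le|\sigma|\le V$, contains $(k,m')$ for only $O(Y^{9/10})$ triples of $\mathcal S$.

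Let $f(t)$ and $f_*(t)$ be the restrictions of $F$ and $F_*$ to the part of the line in $\mathcal R$. By \eqref{FF},
\begin{equation}\label{ff}
f''-f_*''=O(V^2Y^{-3})=O(Y^{2/40-3}).
\end{equation}
Write $x=x_*(t)$, $v=\sqrt{x^2-m^2}$ and $w=\sqrt{x^2-\nu^2}$. All three are comparable to $Y$. We have $x'=\pi x/v$ and $x''=-\pi^2m^2x/v^4$. The Hessian of $\Theta$ is $(\nu\,dx-x\,d\nu)^2/(\pi x^2w)$. Hence
\begin{equation}\label{factor}
\pi v^2w\,f_*''=E_+E_-,\qquad E_\pm=\pi\nu-\sigma v\pm\pi mw/v .
\end{equation}
We shall use the identity $x^2(\nu^2-m^2)=(\nu v+mw)(\nu v-mw)$.

If $\sigma=0$, we may assume that $\nu$ is a nonnegative integer other than $m$. Then
\[
|E_+E_-|=\pi^2x^2|\nu^2-m^2|/v^2\ge m\ge Y^{2/5}.
\]

If $\sigma\ne0$, differentiation gives
\[
(\pi\nu-\sigma v)'=-\frac{\pi\sigma m^2}{v^2},\qquad
\Big(\frac wv\Big)'=\frac{\pi x^2(\nu^2-m^2)-\sigma\nu v^3}{v^4w}.
\]
Insert the identity above and $\pi(\nu v\pm mw)=vE_\pm+\sigma v^2$. This yields
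\[
E_\pm'=-\frac{2\pi\sigma m^2}{v^2}\pm\frac{\pi m(\nu v\mp mw)}{v^3w}\,E_\pm .
\]
The coefficient of $E_\pm$ is $O(1/Y)$, and $t$ ranges over an interval of length $O(Y)$. So, after multiplication by an integrating factor comparable to $1$, the function $E_\pm$ is monotone with derivative at least $c|\sigma|m^2Y^{-2}$ in modulus. Thus there are points $t_\pm$ with
\[
|E_\pm(t)|\ge c|\sigma|m^2Y^{-2}|t-t_\pm|.
\]
Also $E_+-E_-\ge cm$, so one of the two factors is at least $cm$ in modulus. If $|t-t_+|$ and $|t-t_-|$ both exceed $Y^{9/10}$, we obtain
\[
|E_+E_-|\ge cV^{-1}m^3Y^{-11/10}\ge cY^{3/40}.
\]

In both cases \eqref{ff} and \eqref{factor} show that, apart from $O(Y^{9/10})$ integers, the range of $t$ is covered by three intervals on which $|f''|\ge Y^{-3}$. Three points $(k,f(k))$ with distinct integers $k$ in one such interval span a triangle of area at least $Y^{-3}/2$. Its orientation is given by the sign of $f''$. Replacing $f(k)$ by $k'$ changes the signed area by $O(Y^{1-N})$. So the points $(k,k')$ form a chain with strictly monotone slopes, and there are $O(Y^{2/3})$ of them. The claim follows.

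\medskip\noindent
\emph{Step 3. An algebraic surface.}
Put $\Phi(a,b)=F(Ya,Yb)/Y$. Its derivatives of each order are bounded. Divide $Y^{-1}\mathcal R$ into $O(Y^{1/80})$ boxes with sides at most $Y^{-1/160}$, and fix one box. We show that the points of $Y^{-1}\mathcal S$ above it are zeros of a real polynomial $Q\ne0$ of degree at most $D$, where $D$ is an absolute constant.

Let $n=\binom{D+3}{3}$ be the number of monomials of degree at most $D$ in three variables, and let $l=\lfloor\sqrt n\rfloor-1$. Fix $D$ so large that $l>320D$, and require $N>Dn$. Evaluate the monomials at any $n$ of our points, and let $\mathcal M$ be the resulting matrix. Either $\det\mathcal M=0$ or $|\det\mathcal M|\ge Y^{-Dn}$.

By \eqref{lattice}, replacing the third coordinates by the values of $\Phi$ changes the determinant by $O(Y^{-N})$. Now expand each function $a^{i_1}b^{i_2}\Phi^{i_3}$ about the centre of the box, up to degree $l-1$. The new matrix is the sum of a bounded matrix of rank at most $l(l+1)/2\le n/2$ and a matrix with entries $O(Y^{-l/160})$. Hence
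\[
\det\mathcal M=O(Y^{-ln/320}+Y^{-N})=o(Y^{-Dn}).
\]
All these determinants therefore vanish, and $Q$ exists. We normalize its largest coefficient to have modulus one.

\medskip\noindent
\emph{Step 4. An algebraic curve.}
For $\mu\in[0,r]$ define $\Phi_\mu(a,b)=\Theta(b,\xi)$, where $\xi$ solves $\Theta(\mu,\xi)=a$. This function is real-analytic in $(\mu,a,b)$. By \eqref{FF}, $\Phi-\Phi_{m/Y}=O(1/Y)$ in every $C^j$ norm.

For fixed $a$, the function $b\mapsto\Phi_\mu(a,b)$ is not algebraic, because its derivative is $-\pi^{-1}\arccos(b/\xi)$. Hence $Q(a,b,\Phi_\mu(a,b))$ vanishes on no open set, and so it vanishes to finite order at each point. The relevant $(\mu,a,b)$ and the normalized $Q$ lie in a compact set. Consequently there are $j_0$ and $c>0$, depending only on $r$, such that
\begin{equation}\label{order}
\max_{|\alpha|\le j_0}\big|\partial^\alpha\,[Q(a,b,\Phi_\mu(a,b))]\big|\ge c .
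\end{equation}
We now fix $N>\max(Dn,\,4j_0+1)$.

Let $\Phi^\sharp$ be the Taylor polynomial of $\Phi$ of degree $160N$ at the centre of the box, and let $R(a,b)=Q(a,b,\Phi^\sharp(a,b))$. This is a polynomial of bounded degree. At each of our points $(k,m')/Y$ we have $|R|\le CY^{-N}$. For large $Y$, \eqref{order} also holds there for $R$, with $c/2$ in place of $c$. So the maximum of $|R|$ on the disc of radius $Y^{-4}$ about such a point is at least $cY^{-4j_0}$. By the intermediate value theorem this disc meets the algebraic curve
\[
R(a,b)^2=Y^{-8j_0-2}.
\]
In the original variables, the points $(k,m')$ of the box lie within $Y^{-3}$ of a real algebraic curve of bounded degree.

\medskip\noindent
\emph{Step 5. Conclusion.}
By semialgebraic cell decomposition \cite[Chapter 2]{BCR}, such a curve is a union of a bounded number of points, vertical intervals, and graphs of convex or concave functions. A point or a vertical interval accounts for at most one value of $k$.

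Consider three of the points $(k,m')$ near a convex graph, in the order of increasing $k$. Twice the signed area of their triangle is an integer. It is within $O(Y^{-2})$ of a nonnegative number, so it is nonnegative. Thus the points near the graph form a chain with monotone slopes. The concave case is the same.

A step of length at most $V$ has a slope covered by Step 2. So \eqref{jarnik} bounds the number of points in the chain by $C(Y/V+V^2Y^{9/10})\le CY^{39/40}$. Summing over the $O(Y^{1/80})$ boxes completes the proof.
\end{proof}

\subsection{A Laplace transform analysis}

Write $\mathbb D(S)=\{s:|s-S|\le S/2\}$. The first lemma transfers the smallness of a Laplace transform from one scale to another. What matters is that the exponent $3/5$ is less than one.

\begin{lemma}\label{transfer}
Let $P\not\equiv0$ be holomorphic in $\Sigma$ with $|P|\le1$, and put $U=-\log|P|$. Let $\re s_0\ge0$, $|s_0|\ge S>0$ and $0<\varrho\le|s_0|/4$. Then the mean of $U$ over the circle $|s-s_0|=\varrho$ is at most
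\[
C\Big(\frac{|s_0|}{S}\Big)^{3/5}\log\frac{|s_0|}{\varrho}\ \min_{\mathbb D(S)}U,
\]
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
By scaling, let $S=1$. Let the minimum be attained at $s_1$. With $\zeta=s^{3/5}$ and $\zeta_1=s_1^{3/5}$, the map $z=(\zeta-\zeta_1)/(\zeta+\bar\zeta_1)$ sends $\Sigma$ conformally onto the unit disc. Since $U$ is superharmonic, its mean over each circle centred at $z=0$ is at most $U(s_1)$.

Put $\delta=|s_0|^{-3/5}$. On the disc $|s-s_0|\le|s_0|/4$ we have $1-|z|\le C\delta$ and $|dz/ds|\ge c\delta/|s_0|$. As $U\ge0$, its integral over this disc is at most $C(|s_0|/\delta)^2\,\delta\,U(s_1)$. Its mean over the disc is therefore at most $CU(s_1)/\delta$.

Let $\overline U(\varrho)$ be the mean over $|s-s_0|=\varrho$. For $\varrho\le|s_0|/2$ this function is nonnegative, nonincreasing and concave in $\log\varrho$. Monotonicity gives $\overline U(|s_0|/4)\le CU(s_1)/\delta$. Concavity gives $\overline U(\varrho)\le\overline U(|s_0|/4)\log_2(|s_0|/2\varrho)$.
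\end{proof}

The next lemma is a finite substitute for a biorthogonal family. It isolates one amplitude from all the others, except those whose frequencies are exponentially close to its own.

\begin{lemma}\label{separate}
Let $d\ge2$ and $\kappa\ge1$. Let $0<x_1\le x_2\le\cdots$ have $O((1+y)^{d-1})$ terms in each interval $[y,y+1]$. There is $B$ such that the following holds for all large $X$. Suppose that $\sum|b_j|\le1$ and that $P(s)=\sum b_jx_j^2/(s+x_j^2)$ satisfies
\begin{equation}\label{smallP}
|P|\le e^{-BX^d}\quad\text{on }\mathbb D(X^2).
\end{equation}
Then, whenever $x_n\le X$,
\[
|b_n|\le e^{-X^d}+e^{BX^{d-2}}\sum_{j\ne n,\ |x_j-x_n|\le e^{-\kappa X}}|b_j| .
\]
\end{lemma}

\begin{proof}
Put $w_j=X^2/(X^2+x_j^2)$. Then $P(X^2(1-\zeta))=\sum_jb_j(1-w_j)/(1-w_j\zeta)$, and Cauchy's inequality gives
\begin{equation}\label{moments}
\Big|\sum_jb_j(1-w_j)w_j^k\Big|\le2^ke^{-BX^d},\qquad k\ge0 .
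\end{equation}

Let $d_j=|x_j-x_n|$ and $I(\delta)=\{j:x_j\le2X,\ d_j>\delta\}$. We have
\[
\int_{e^{-(\kappa+1)X}}^{e^{-\kappa X}}\ \sum_{j\in I(\delta)}\frac{\delta}{d_j}\ \frac{d\delta}{\delta}\le\sum_{x_j\le2X}\min\Big(1,\frac{e^{-\kappa X}}{d_j}\Big)\le CX^{d-1}.
\]
The range of integration has logarithmic length $X$. So we can fix $\delta$ in this range such that $I=I(\delta)$ satisfies
\begin{equation}\label{choice}
\sum_{j\in I}\delta/d_j\le CX^{d-2}.
\end{equation}
For $x_j\le2X$,
\begin{equation}\label{ww}
\frac{d_j(x_j+x_n)}{10X^2}\le|w_j-w_n|\le\frac{d_j(x_j+x_n)}{X^2}.
\end{equation}
Grouping the indices by the integer part of $d_j$, we find
\[
\prod_{j\in I}\frac{2X}{d_j}\le\Big(\frac{2X}{\delta}\prod_{1\le i\le2X}\frac{2X}{i}\Big)^{CX^{d-1}}\le e^{CX^d}.
\]
Since $x_j+x_n\ge d_j$ and $\#I\le CX^d$, it follows that $\prod_{j\in I}3/|w_j-w_n|\le e^{C_1X^d}$ for some $C_1$. Take $l=\lceil2(C_1+2)X^d\rceil$ and
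\[
W(w)=\Big(\frac{w}{w_n}\Big)^l\prod_{j\in I}\frac{w-w_j}{w_n-w_j}=\sum_kW_kw^k .
\]
As $w_n\ge1/2$, we have $\sum|W_k|2^k\le4^le^{C_1X^d}$. For large $B$, \eqref{moments} then gives
\begin{equation}\label{tested}
\Big|\sum_jb_j(1-w_j)W(w_j)\Big|\le e^{-2X^d}.
\end{equation}

Here $W(w_n)=1$, and $W(w_j)=0$ for $j\in I$. If $x_j>2X$, then $w_j/w_n\le2/5$, so $|W(w_j)|\le2^{-l}e^{C_1X^d}\le e^{-2X^d}$. The remaining indices have $d_j\le\delta$. For these $1-w_j\le2(1-w_n)$, and \eqref{ww} and \eqref{choice} give
\[
|W(w_j)|\le\exp\Big(2l|w_j-w_n|+30\sum_{i\in I}\frac{\delta}{d_i}\Big)\le e^{CX^{d-2}}.
\]
Divide \eqref{tested} by $1-w_n\ge x_1^2/(2X^2)$ to finish the proof.
\end{proof}

\subsection{Auxiliary lemmas}

The first lemma restores the amplitudes that are lost to near coincidences. It is a finite version of a classical principle: a nonzero measure with a spectral gap cannot decay exponentially. Compare Beurling's gap theorem in \cite[Chapter VII]{Koosis}.

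\begin{lemma}\label{gap}
Given $a,\beta\in(0,1)$, there is $\delta\in(0,1)$ such that the following holds for all large $X$. Let $\Xi\subset\R$ have distinct points at distance at least $1$, and let $|c_\xi|\le\xi^2$ for $\xi\in\Xi$. Suppose that
\begin{itemize}
\item[(i)] $\sum_\xi c_\xi E(\xi)=0$ for every entire $E$ of exponential type less than $a$ that is $O(|\xi|^{-4})$ on $\R$;
\item[(ii)] $|c_\xi|\le e^{-\beta|\xi|}$ on $\Xi\cap[-X,X]$, with at most $\delta X$ exceptions.
\end{itemize}
Then $|c_\xi|\le e^{-\delta X}$ whenever $|\xi|\le\delta X$.
\end{lemma}

\begin{proof}
Fix $\xi_0\in\Xi$ with $|\xi_0|\le\delta X$, and let $n=\lceil\delta X\rceil$. Put $Q(\xi)=\prod(\xi-\xi')/(\xi_0-\xi')$, the product being over the exceptional points $\xi'\ne\xi_0$. By the separation of $\Xi$, for real $\xi$ and $t=|\xi-\xi_0|$,
\[
|Q(\xi)|\le\prod_{i=1}^n\Big(1+\frac ti\Big)^2\le\big(e(1+t/n)\big)^{2n}\le e^{\delta_1X}\max(1,|\xi|/X)^{2n}.
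\]
Here $\delta_1=4\delta\log(e+2e/\delta)$ tends to zero with $\delta$.

Let $l=\lfloor aX/2\rfloor$ and $W(\xi)=\big(\sin(\xi/X)/(\xi/X)\big)^l$. This function has type at most $a/2$ and is bounded by $1$ on $\R$. For $|\xi|\ge X$ it satisfies $|W(\xi)|\le(\sin1)^{l/2}(X/|\xi|)^{l/2}$. If $\delta$ is small, then $l/2\ge2n+4$. Define
\[
f(\tau)=\sum_{|\xi|\le X}c_\xi Q(\xi)W(\xi)e^{i\xi\tau}.
\]
For real $|\tau|\le a/3$, condition (i) shows that $-f(\tau)$ equals the corresponding sum over $|\xi|>X$. So on this segment
\[
|f(\tau)|\le CX^3e^{\delta_1X}(\sin1)^{l/2}.
\]
The factor $Q$ removes all exceptional terms other than $\xi_0$. So (ii) gives $|f|\le CX^3e^{(\delta_1+\delta)X}$ in the strip $|\im\tau|\le\beta$.

Apply the two-constants theorem in the strip slit along $[-a/3,a/3]$. It gives $c_1>0$, depending only on $a$ and $\beta$, such that
\[
|f(\tau)|\le CX^3e^{(\delta_1+\delta-c_1)X},\qquad-4\le\tau\le4 .
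\]
The frequencies of $f$ are $1$-separated and this interval is longer than $2\pi$. So Ingham's inequality \cite{Ingham} bounds each coefficient of $f$ by $C\max_{[-4,4]}|f|$. Finally $Q(\xi_0)=1$ and $W(\xi_0)\ge e^{-\delta X}$. It suffices to choose $\delta$ with $\delta_1+4\delta<c_1$.
\end{proof}

We can now estimate the amplitudes \eqref{amplitude} seen by a single sensor.

\begin{lemma}\label{one}
Let $\rho,\gamma,q$ be as in Theorem \ref{main}. Suppose that $\supp p\subset B_\rho$, $\|p\|_\gamma\le1$, and that the flux $g$ at $z$ satisfies $\|g\|_{L^2(0,T)}\le e^{-K}$ with $K$ large. Then
\[
|b_{m,k}|\le Ce^{-c\sqrt K}\qquad\text{whenever }j_{m,k}\le c\sqrt K .
\]
\end{lemma}

\begin{proof}
After multiplying $p$ by a small constant we have $\sum|b_{m,k}|\le1/2$. Then $P=P^p$ is bounded by $1$ in $\Sigma$. Let $B$ be given by Lemma \ref{separate} for $d=2$, $\kappa=1$ and the sequence of all $j_{m,k}$, with one term for each pair $(m,k)$.

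\medskip\noindent
\emph{Step 1. Separation of the modes.}
We first verify \eqref{smallP} for some $X=c\sqrt K$. We may assume $P\not\equiv0$. Extend $q$ by zero. By Lemma \ref{flux}, $q*h^p$ is bounded on $(0,\infty)$, so
\begin{equation}\label{qP}
|\hat q(s)P(s)|\le C(e^{-K}+e^{-T\re s}),\qquad\re s\ge1 .
\end{equation}
The entire function $\hat q\not\equiv0$ is bounded in $\re s\ge0$. By the Ahlfors--Heins theorem \cite[Section 7.2]{Boas} there is $t_0\ge0$ such that $r^{-1}\log|\hat q(re^{i\theta})|\to-t_0\cos\theta$ as $r\to\infty$, for almost every $|\theta|<\pi/2$. By the Phragm\'en--Lindel\"of principle, $e^{t_0s}\hat q$ is bounded in $\re s\ge0$. If $t_0\ge T$, then $e^{Ts}\hat q$ would be a bounded entire function tending to zero on the imaginary axis. Hence $t_0<T$.

Fix such a ray with $|\theta|\le\pi/4$, and take $s_0$ on it with $|s_0|=K/(2T)$. On the circle $|s-s_0|=|s_0|/4$ we have $1\le\re s\le K/T$. By \eqref{qP} and the subharmonicity of $\log|\hat q|$, the mean of $U=-\log|P|$ on this circle is at least
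\[
T\re s_0+\log|\hat q(s_0)|-C\ge cK .
\]
For $X^2\le|s_0|$, Lemma \ref{transfer} now gives
\[
\min_{\mathbb D(X^2)}U\ge cK(X^2/K)^{3/5}=cX^2(K/X^2)^{2/5}.
\]
This exceeds $BX^2$ if $X^2$ is a sufficiently small fixed multiple of $K$. We fix $X$ in this way.

Call $(m',k')\ne(m,k)$ a \emph{neighbour} of $(m,k)$ if $|j_{m',k'}-j_{m,k}|\le e^{-X}$. A neighbour has $m'\ne m$. For $j_{m,k}\le X$ there are $O(X)$ neighbours, and Lemma \ref{separate} gives
\begin{equation}\label{neighbours}
|b_{m,k}|\le e^{-X^2}+e^B\sum_{\text{neighbours}}|b_{m',k'}| .
\end{equation}

\medskip\noindent
\emph{Step 2. The spectral gap.}
For fixed $m$ put $\Xi=\{\pm j_{m,k}:k\ge1\}$ and $c_{\pm j_{m,k}}=j_{m,k}^2b_{m,k}$. We check condition (i) of Lemma \ref{gap} with $a=1-\rho$.

By the Paley--Wiener theorem, $E(\xi)=\int\psi(\tau)e^{i\xi\tau}d\tau$ with $\psi$ continuous and compactly supported in $(-a,a)$. The component $p^{(m)}$ of $p$ of angular order $m$ is supported in $B_\rho$. By finite speed of propagation for the wave equation,
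\[
\big(E(\sqrt A)+E(-\sqrt A)\big)p^{(m)}=2\int\psi(\tau)\cos(\tau\sqrt A)\,p^{(m)}\,d\tau
\]
vanishes near $\partial\Omega$. This function lies in $\mathcal D(A^2)$, so its eigenfunction series converges in $C^1(\overline\Omega)$. Taking the normal derivative at $z$ gives (i).

Let $\beta$ be as in Lemma \ref{whisper}, and let $\delta$ be given by Lemma \ref{gap}.

\medskip\noindent
\emph{Step 3. Orders $m\ge X^{2/5}$.}
Let $j=j_{m,k}\in[\delta X/4,X]$. Suppose that $m\ge\rho_1j$, or that every neighbour has $m'\ge\rho_1j_{m',k'}$. Then Lemma \ref{whisper} and \eqref{neighbours} give $j^2|b_{m,k}|\le e^{-\beta j}$ for large $X$.

To count the other zeros, fix $r\in(\rho_1,1)$ and $1<\varrho<\min(2,r/\rho_1)$. Cover $[\delta X/4,X]$ by a bounded number of intervals $[Y,\varrho Y]$ with $\delta X/4\le Y\le X$. If one of the other zeros lies in $[Y,\varrho Y]$, then $Y^{2/5}\le m\le rY$, and it has a neighbour with $m'\le rY$. Since $e^{-X}\le Y^{-N}$, Proposition \ref{count} shows that there are $O(X^{79/80})$ such zeros.

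Condition (ii) therefore holds with at most $\delta X/2+O(X^{79/80})\le\delta X$ exceptions. By Lemma \ref{gap},
\begin{equation}\label{large}
|b_{m,k}|\le e^{-\delta X}\qquad\text{if }m\ge X^{2/5}\text{ and }j_{m,k}\le\delta X .
\end{equation}

\medskip\noindent
\emph{Step 4. Orders $m<X^{2/5}$.}
Put $X_1=\delta X/2$ and let $j=j_{m,k}\in[\delta X_1/4,X_1]$. By Lemma \ref{small}, every neighbour has $m'\ge X^{2/5}$. So \eqref{neighbours} and \eqref{large} give
\[
j^2|b_{m,k}|\le CX^3e^{-\delta X}\le e^{-\beta j}.
\]
Lemma \ref{gap}, with $X_1$ in place of $X$, yields $|b_{m,k}|\le e^{-\delta X_1}$ for $j_{m,k}\le\delta X_1$. Together with \eqref{large} this proves the lemma.
\end{proof}

The last lemma is needed only when $q$ is unknown.

\begin{lemma}\label{slit}
Let $G$ be holomorphic in $\re t>0$ with $|G|\le C_1$, where $C_1\ge1$. If $K>0$ and $|G|\le e^{-K}$ on $(0,\tau]$, then $|G(t)|\le C_1e^{-2K\tau/(\pi t)}$ for $t\ge\tau$.
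\end{lemma}

\begin{proof}
The map $t\mapsto\sqrt{t^2-\tau^2}$ sends the half-plane slit along $(0,\tau]$ onto the half-plane, and the slit onto $[-i\tau,i\tau]$. So the harmonic measure of the slit at $t>\tau$ is $\frac2\pi\arcsin(\tau/t)\ge2\tau/(\pi t)$. Apply the two-constants theorem.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}[Proof of (a)]
By homogeneity let $M=1$. Since $\|p\|\le1$, we may assume that $\epsilon=e^{-K}$ with $K$ large. Apply Lemma \ref{one} at $z_1$ and $z_2$.

For $m=0$, \eqref{amplitude} gives $p^c_{0,k}$ directly. For $m\ge1$, the two equations \eqref{amplitude} form a linear system for $p^c_{m,k}$ and $p^s_{m,k}$ whose trigonometric matrix has determinant $\sin m(\theta_2-\theta_1)$. By \eqref{angle} and $m<j_{m,k}$,
\[
|p^c_{m,k}|+|p^s_{m,k}|\le Cj_{m,k}\,e^{C_0j_{m,k}}e^{-c\sqrt K},\qquad j_{m,k}\le c\sqrt K .
\]
There are $O(K)$ such modes. So, for a sufficiently small $c_1>0$,
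\begin{equation}\label{low}
\|\Pi_{c_1K}\,p\|\le Ce^{-c_1\sqrt K}.
\end{equation}
Since $\|p-\Pi_{c_1K}p\|\le(c_1K)^{-\gamma}$, estimate \eqref{estimate} follows.
\end{proof}

\begin{proof}[Proof of (b)]
Let $K=2|\log\epsilon|$. For $p$ supported in $B_\rho$, Lemma \ref{flux} gives $|h^p|\le Ce^{-K}\|p\|$ on $(0,c/K]$ at every sensor. By \eqref{amplitude}, for $\re t>0$,
\[
|h^p(t)|\le C\|p\|\Big(\sum_n\lambda_ne^{-2\lambda_n\re t}\Big)^{1/2}\le\frac{C\|p\|}{\re t}.
\]
Cover $[c/K,T]$ by $O(\log K)$ intervals $|t-t_i|\le t_i/4$ with $t_i\ge c/K$. Require that, at every sensor, $h^p$ vanish to order $\lceil2K\rceil$ at each $t_i$. These are $n\le CK\log K$ linear conditions on $p$. If they hold, the Schwarz lemma in the discs $|t-t_i|\le t_i/2$ gives $|h^p|\le CK4^{-K}\|p\|$ on the intervals. Hence $|g_\ell|\le Ce^{-K}\|p\|$ on $(0,T)$.

Choose $n+1$ translates of a fixed bump function, scaled to width $cn^{-1/2}$, with disjoint supports in $B_\rho$. Their span contains some $p\ne0$ that satisfies all the conditions. On this span $\|A^ip\|\le C_in^i\|p\|$ for every integer $i\ge0$. By interpolation, $\|p\|_\gamma\le Cn^\gamma\|p\|$. Normalizing $\|p\|_\gamma=1$ gives (b).
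\end{proof}

\begin{remark}
Some arithmetic condition beyond $\theta_1-\theta_2\notin\pi\mathbb Q$ is necessary. Take $p=\psi(r)\sin m(\theta-\theta_1)$ with a fixed nonzero $\psi\in C_c^\infty(0,\rho)$. Then $g_1=0$, $|g_2|\le C|\sin m(\theta_1-\theta_2)|$ and $\|p\|_\gamma\le Cm^{2\gamma}$. So \eqref{estimate} forces $|\sin m(\theta_1-\theta_2)|\ge e^{-Cm^2}$.
\end{remark}

\subsection{Proof of Theorem \ref{both}}

\begin{proof}
We may assume that $\epsilon$ is small. The fluxes are uniformly Lipschitz, because $g'=dq*h^p$. So $|g_\ell-\tilde g_\ell|\le C\epsilon^{2/3}\le e^{-K}$ on $[0,T]$, where $K=\frac12|\log\epsilon|$. By symmetry let $\tau=\tilde t_1-t_1\ge0$. We omit the sensor index.

\medskip\noindent
\emph{Step 1. The starting time.}
Up to time $t_1+\eta$ we have $g(t)=G^p(t-t_1)$, and up to time $\tilde t_1$ we have $\tilde g=0$. So $|G^p|\le e^{-K}$ on $[0,\min(\tau,\eta)]$ at both sensors. On the other hand $\|p\|\ge1/M$. So Theorem \ref{main}, with $q=1$ and $T=1$, gives $\max_{[0,1]}|G^p|\ge c$ at one sensor. By Lemma \ref{slit}, $\min(\tau,\eta)\le C/K$. For large $K$ this means
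\begin{equation}\label{tau}
\tau\le C/K\le\eta/2 .
\end{equation}

\medskip\noindent
\emph{Step 2. The spatial factor.}
Put $E(t)=G^p(t+\tau)-G^{\tilde p}(t)$. For $t\le\eta/2$ this equals $(g-\tilde g)(\tilde t_1+t)$, so $|E(t)|\le e^{-K}$ there. By Lemma \ref{slit},
\begin{equation}\label{E}
|E(t)|\le Ce^{-cK},\qquad-\infty<t\le T .
\end{equation}
Let $\chi$ be smooth, supported in $B_{\rho_1}$ and equal to $1$ near $B_\rho$. Put
\[
f=\chi e^{-\tau A}p-\tilde p,\qquad f_0=(1-\chi)e^{-\tau A}p .
\]
The Gaussian bound for the heat kernel and \eqref{tau} give $\|f_0\|_{L^\infty}\le Ce^{-cK}$. Comparison with the supersolution $\|f_0\|_{L^\infty}(1-|x|^2)/4$ gives $|G^{f_0}|\le Ce^{-cK}$. By \eqref{series},
\[
G^f(t)=E(t)-G^p(\tau)-G^{f_0}(t),\qquad t\ge0 .
\]
Hence $|G^f|\le Ce^{-cK}$ on $[0,T]$.

Multiplication by $\chi$ is bounded on $L^2$ and $H^1_0$, and so on $\mathcal D(A^{\gamma/2})$. Thus $\|f\|_{\gamma/2}\le C$. We can apply \eqref{low} to $f$, with $\rho_1$, $\gamma/2$ and $q=1$. It gives
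\[
\|\Pi_{cK}(e^{-\tau A}p-\tilde p)\|\le Ce^{-c\sqrt K}.
\]
The higher modes of $e^{-\tau A}p$ and $\tilde p$ have norm $O(K^{-\gamma})$. Since $\gamma<1$, a dyadic summation gives $\|p-e^{-\tau A}p\|\le C\tau^\gamma\|p\|_\gamma$. With \eqref{tau} we conclude that $\|p-\tilde p\|\le CK^{-\gamma}$.

\medskip\noindent
\emph{Step 3. The time factor.}
Let $v=q(\cdot-\tau)-\tilde q$. Since $g=dq*G^p$,
\[
g-\tilde g=dq(\cdot-\tau)*E+v*h^{\tilde p}.
\]
By \eqref{E}, $|v*h^{\tilde p}|\le Ce^{-2T\sigma}$ on $[0,T]$, where $\sigma=cK$ with a small $c$. This convolution is bounded on $(0,\infty)$. Hence
\[
|\hat vP^{\tilde p}|\le Ce^{-T\sigma}\qquad\text{for }|\re s-\sigma|\le1 .
\]
The admissible $\tilde p$ form a compact subset of $\mathcal D(A^{\gamma/2})$ that does not contain $0$. By Theorem \ref{main}, $P^{\tilde p}$ cannot vanish identically at both sensors. So $\max_{\mathbb D(1)}|P^{\tilde p}|\ge c$ at one of them, with $c$ independent of $\tilde p$. At that sensor apply Lemma \ref{transfer} to $P^{\tilde p}/C$, with $S=\varrho=1$. The sub-mean value property of $\log|\hat v|$ gives
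\[
\log|\hat v(s)|\le-T\sigma+C|s|^{5/8},\qquad\re s=\sigma .
\]
Let $\psi$ be the Gaussian whose two-sided Laplace transform is $e^{s^2/\sigma^2}$. Inversion on the line $\re s=\sigma$ yields
\[
|v*\psi(t)|\le Ce^{-(T-t)\sigma}\int_\R e^{C|\sigma+iy|^{5/8}-y^2/\sigma^2}dy\le e^{-(T-t)\sigma+C\sigma^{10/11}}.
\]
This is exponentially small for $t\le T'$. The bound on the total variation gives $\|v-v*\psi\|_{L^1}\le C/\sigma$ and $\|q-q(\cdot-\tau)\|_{L^1}\le M\tau$. With \eqref{tau} we obtain $\|q-\tilde q\|_{L^1(0,T')}\le C/K$.
\end{proof}

\begin{remark}
The rate for $q$ is optimal. Take a smooth $p$ supported in $B_{\rho/2}$, and a cutoff $\chi$ supported in $B_\rho$ and equal to $1$ near $B_{\rho/2}$. The pairs $(p,\chi_{(0,T)})$ and $(\chi e^{-\tau A}p,\chi_{(\tau,T)})$ give fluxes that differ by $O(e^{-c/\tau})$, while $\|q-\tilde q\|_{L^1}=\tau$.
\end{remark}

\section{Other domains and dimensions}

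In this section $x_n=\sqrt{\lambda_n}$. We take $\epsilon_0$ in \eqref{random} so small that $|D\Psi_\omega-I|\le1/2$ on the complex polydisc of radius $3/4$, whenever all $\omega_\alpha\in[-2,2]^d$.

We use two standard facts. Let $\Gamma=\partial\Omega_0$ and $y\ge1$. Let $f$ be holomorphic and bounded by $e^{Cy}$ in a fixed complex neighbourhood of $\Gamma$.
\begin{itemize}
\item[(R)] If $\max_\Gamma|f|\ge c$, then $\{x\in\Gamma:|f(x)|\le e^{-ty}\}$ has surface measure at most $Ce^{-ct}$ for $t>0$. This follows from the three-circles theorem, the connectedness of $\Gamma$, and the Remez inequality for analytic functions \cite{Brudnyi}.
\item[(W)] For each $C_1$ there is $C_2$ such that $f$ is within $e^{-C_1y}$ on $\Gamma$ of a polynomial of degree at most $C_2y$ with coefficients bounded by $e^{C_2y}$. This is the Bernstein--Walsh theorem \cite{Levenberg}, applied on a closed tubular neighbourhood of $\Gamma$ in $\R^d$.
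\end{itemize}
The next lemma is a quantitative form of the generic simplicity theorem of Micheletti and Uhlenbeck \cite{Micheletti,Uhlenbeck}.

\begin{lemma}\label{generic}
For almost every $\omega$ and almost every $z\in\partial\Omega_\omega$ there are $c,C>0$ such that
\[
x_{n+1}-x_n\ge ce^{-Cx_n},\qquad|\dn\varphi_n(z)|\ge ce^{-x_n^{3/2}},\qquad n\ge1 .
\]
\end{lemma}

\begin{proof}
Put $y=n^{1/d}$. By domain monotonicity, $x_n$ and $x_{n+1}$ are comparable to $y$, uniformly in $\omega$. The function $\varphi_n(x)e^{x_nt}$ is harmonic in $(x,t)$ and vanishes on $\partial\Omega_\omega\times\R$. By analytic regularity up to the boundary \cite{MN}, $f_n=(\dn\varphi_n)\circ\Psi_\omega$ extends holomorphically to a fixed complex neighbourhood of $\Gamma$, where it is bounded by $e^{Cy}$. Rellich's identity $\int_{\partial\Omega_\omega}(x\cdot\mathbf n)|\dn\varphi_n|^2=2\lambda_n$ gives $\max_\Gamma|f_n|\ge c$. So (R) applies. In particular the zero set of $f_n$ has measure zero. Taking $t=cy^{1/2}$ and using the Borel--Cantelli lemma proves the second inequality.

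For the first, let $J$ be the surface Jacobian of $\Psi_\omega$ on $\Gamma$, and put $\mathbf f=f_nf_{n+1}J\,(\mathbf n\circ\Psi_\omega)$. By (R) with a large fixed $t$, we have $\|\mathbf f\|_{L^2(\Gamma)}\ge e^{-Cy}$. Pair $\mathbf f$ with a polynomial approximation from (W). We find a component $i$ and a multi-index $\alpha$, $|\alpha|\le Cy$, such that
\begin{equation}\label{monomial}
\Big|\int_\Gamma\mathbf f_i\,x^\alpha\Big|\ge2\delta,\qquad\delta=e^{-C_3y}.
\end{equation}
Here $C_3$ does not depend on $\omega$ or $n$.

Let $t$ now be the $i$-th component of $\omega_\alpha$, with all other parameters fixed. Transfer the Dirichlet form to $H_0^1(\Omega_0)$ by the unitary map $\phi\mapsto(\det D\Psi_\omega)^{1/2}\phi\circ\Psi_\omega$. Call the result $a_t$. Its first two $t$-derivatives are bounded by $Ca_t$, uniformly in $\alpha$. Let $\mathbf v=(x^\alpha\mathbf e_i)\circ\Psi_\omega^{-1}$ be the velocity field and $Z=\mathbf v\cdot\nabla+\frac12\operatorname{div}\mathbf v$. A fixed function on $\Omega_0$ corresponds to a function $\phi$ on $\Omega_\omega$ with $\dot\phi=-Z\phi$, and $Z$ is skew-symmetric on $H^1_0$. Green's formula therefore gives Hadamard's identity
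\[
\dot a_t(\varphi_n,\varphi_{n+1})=-\int_\Gamma\mathbf f_i\,x^\alpha+(\lambda_n-\lambda_{n+1})\langle Z\varphi_n,\varphi_{n+1}\rangle .
\]
The last inner product is $O(y)$.

Let $\mathcal E_{n,\alpha,i}$ be the closed set of $\omega$ for which $\lambda_{n+1}-\lambda_n\le\delta^4$ and $\dot a_t(\varphi_n,\varphi_{n+1})\ge\delta$ for some choice of eigenbasis. By \eqref{monomial}, for large $n$ the event $\lambda_{n+1}-\lambda_n\le\delta^4$ is covered by the sets $\mathcal E_{n,\alpha,i}$ with $|\alpha|\le Cy$.

The sum $S(t)=\lambda_1+\dots+\lambda_n$ is the minimum of $\sum_{j\le n}a_t(\phi_j,\phi_j)$ over orthonormal systems. Put $S_0=Cny^2$. Testing with the eigenfunctions at $t$ shows that $S$ is $S_0$-Lipschitz and that
\[
\Delta S(t):=S(t+\delta^3)+S(t-\delta^3)-2S(t)\le S_0\delta^6 .
\]
On $\mathcal E_{n,\alpha,i}$, replace $\varphi_n$ by $(\varphi_n\mp\varphi_{n+1})/\sqrt2$ in the test system at $t\pm\delta^3$. This gives the better bound
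\[
\Delta S(t)\le(\lambda_{n+1}-\lambda_n)-2\delta^4+S_0\delta^6\le-\delta^4+S_0\delta^6 .
\]
The Lipschitz bound implies $\int_{-1}^1\Delta S\,dt\ge-2S_0\delta^6$. So the set of $t\in[-1,1]$ for which $\omega\in\mathcal E_{n,\alpha,i}$ has measure at most $4S_0\delta^2$. By Fubini's theorem, the probability that $\lambda_{n+1}-\lambda_n\le\delta^4$ is at most $Cy^dS_0\delta^2$. This is summable in $n$, so almost surely the first inequality holds for all large $n$.

Finally fix any $n$, and repeat the argument with $\delta^3$ replaced by a small $\varsigma>0$ and $\delta^4$ by $\delta\varsigma$. It bounds the probability that $\lambda_{n+1}-\lambda_n\le\delta\varsigma$ by $C_n\varsigma$. So almost surely all eigenvalues are simple, and the first inequality holds for every $n$ after decreasing $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
(a) Fix $\omega$ and $z_1$ as in Lemma \ref{generic}. By homogeneity take $M$ to be a small constant, so that $\sum|b_n|\le1$. Let $\epsilon=e^{-K}$ with $K$ large. Since $P^p=s\widehat{G^p}$, we have $|P^p|\le\epsilon|s|/\re s\le2\epsilon$ on every disc $\mathbb D(S)$.

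By Weyl's law with sharp remainder \cite{Seeley}, $\#\{n:x_n\le y\}=cy^d+O(y^{d-1})$. So Lemma \ref{separate} applies. By Lemma \ref{generic}, the sum in its conclusion is empty if $\kappa$ is large. With $X=(K/2B)^{1/d}$ we obtain
\[
|p_n|=\frac{\lambda_n|b_n|}{|\dn\varphi_n(z_1)|}\le CX^2e^{X^{3/2}-X^d},\qquad x_n\le X .
\]
The remaining modes have norm $O(X^{-2\gamma})$, which proves (a).

(b) The eigenfunctions with $\Lambda\le\lambda_n\le2\Lambda$ span a space of dimension at least $c\Lambda^{d/2}$. So, for some integer $k\ge c\Lambda^{d/2}$, this space contains a $p$ with $\|p\|_\gamma=1$ such that $\sum b_n\lambda_n^i=0$ for $0\le i<k$ at every sensor. Clearly $\|p\|\ge(1+2\Lambda)^{-\gamma}$.

For $t\ge0$, the function $\lambda\mapsto1-e^{-\lambda t}$ is bounded by $2$ on $|\lambda-3\Lambda/2|\le3\Lambda/2$. On $[\Lambda,2\Lambda]$ it is therefore within $3^{1-k}$ of its Taylor polynomial of degree $k-1$. By Lemma \ref{flux}, $\sup_t|g_\ell|\le C3^{-k}$. Take $\Lambda=C|\log\epsilon|^{2/d}$.
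\end{proof}

\section{Concluding remarks and future work}

In the plane, sparse data with noise level $\epsilon$ determine about $|\log\epsilon|$ modes of the source. Two sensors on the disc already achieve this. Any larger fixed number of sensors can improve the rate by at most a power of $\log|\log\epsilon|$. We do not know whether that factor in Theorem \ref{main}(b) can be removed.

The support condition in Theorem \ref{main} is essential to the proof. Without it the estimate would contain a statement about individual gaps. Indeed, two close zeros $j,j'$ of different orders carry at least three eigenfunctions. Some unit combination of them has amplitudes that sum to zero at both sensors, and for $q=1$ its data are $O(|j-j'|)$. So \eqref{estimate} for all $p$ would imply $|j-j'|\ge e^{-Cj^2}$. We know of no such effective form of Siegel's theorem.

Proposition \ref{count} uses only the asymptotic phase of the radial eigenfunctions. The method may therefore be useful for Robin conditions or radial coefficients, where no analogue of Siegel's theorem is available in general. It would also be of interest to find the optimal rate for $d\ge3$ when the observation time is finite.

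\end{document}
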